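\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RZX}{\mathcal R_{\mathrm{ZX}}}
\newcommand{\wt}{\operatorname{wt}}

\title{Admissibility for Context-free Families of String Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equation between two infinite families of string diagrams can be represented by a pair of context-free graph grammars. The pair is admissible if each of its instances follows from the rules of the theory. Zamdzhiev proved that rewriting a B-ESG grammar gives an admissible pair, provided that the matching is saturated.

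We first remove this proviso. Every monomorphism of grammars, and more generally every choice of matches definable in monadic second-order logic, gives a computable admissible rewrite. This holds for all confluent grammars.

We then ask whether sufficient conditions can be replaced by a decision procedure, and settle the question for the Clifford+T ZX-calculus. Each rule of the decoding system has a $2\times2$ matrix. If the nonzero entries in every row and every column of these matrices differ by roots of unity, then admissibility is decidable and follows from a computable finite set of instances. This covers all families whose encoding edges stand for plain wires, Hadamard edges or other stabilizer diagrams. For every other decoding system admissibility is $\Pi^0_1$-complete, already for linear grammars, so no effective proof system is both sound and complete.
\end{abstract}

\section{Introduction}

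String diagrams describe the morphisms of a monoidal category by nodes and wires \cite{JS}. An equational proof then becomes a sequence of replacements of one subdiagram by another. The ZX-calculus \cite{CD} is a prominent example. Its diagrams denote linear maps between qubits, and in the Clifford+T fragment its rules prove every true equation between two given diagrams \cite{JPV}.

Many useful equations concern infinitely many diagrams at once. The generalised bialgebra rule replaces a complete bipartite graph of any size by a pair of nodes, and local complementation relates a clique of any size to a star. Kissinger and Zamdzhiev \cite{KZ} proposed to represent such families by \emph{B-ESG grammars}. A B-ESG grammar first generates a graph by context-free vertex replacement. A \emph{decoding system} then replaces certain edges by fixed diagrams, which is how cliques and bicliques of wires arise. Two grammars with corresponding productions form a \emph{pattern}, which stands for one equation for each derivation tree. The pattern is \emph{admissible} if all these equations can be proved.

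The main theorem of Zamdzhiev's thesis \cite{Z} (see also \cite{Z18}) constructs admissible patterns. It matches the left-hand grammar of a rule into a host grammar and performs a double-pushout rewrite on the grammars themselves. The theorem has two limitations. First, the matching must be \emph{saturated}, so the rule grammar has to appear inside the host grammar almost verbatim. Secondly, it is only a soundness theorem. It says nothing about a pattern which has not been obtained by rewriting.

We address both limitations.
\begin{enumerate}
\item Saturation can be dropped, for any theory. Every monomorphism of grammars gives a computable admissible B-ESG rewrite, which has the same instances as that of \cite{Z} in the saturated case (Corollary~\ref{cor:mono}). More generally, the matches need not follow the productions of the host, and the grammars need only be confluent (Theorem~\ref{thm:rewrite}).
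\item For the ZX-calculus we determine exactly when soundness can be strengthened to completeness (Theorem~\ref{thm:main}). Admissibility is decidable if the decoding system is \emph{balanced}, which is a simple condition on the matrices of its rules. Otherwise it is undecidable.
\end{enumerate}
The boundary is easily crossed. An encoding edge may stand for any stabilizer diagram, even if the rest of the family uses T gates. If it stands for a wire between two $Z$-nodes which carries one $X$-node of phase $\pi/4$, then admissibility is undecidable.

The paper is organised as follows. Section~\ref{sec:back} recalls the background. Section~\ref{sec:rewrite} treats rewriting without saturation. Section~\ref{sec:decide} proves a decidability theorem for a general class of models, and Section~\ref{sec:dich} proves the matching undecidability result for the ZX-calculus. Section~\ref{sec:concl} discusses future work.

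\section{Background}\label{sec:back}

This section fixes notation for string graphs, grammars and the ZX-calculus. It contains no new results. We refer to \cite{Z,ER} for details.

\subsection{String graphs}

Graphs are finite and directed, with labelled vertices and edges. They have no self-loops, and parallel edges have different labels. Each terminal vertex label is a \emph{node label} or a \emph{wire label}. Some edge labels are declared to be \emph{encoding labels}.

\begin{definition}[Encoded string graph \cite{KZ}]
An \emph{encoded string graph} is a graph in which every wire-vertex has in-degree and out-degree at most one, and every edge between two node-vertices has an encoding label. These edges are its \emph{encoding edges}. If there are none, it is a \emph{string graph}. The wire-vertices of in-degree zero are its \emph{inputs}, those of out-degree zero are its \emph{outputs}, and together they form its \emph{boundary}.
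\end{definition}

We exclude isolated wire-vertices throughout, as \cite{Z} does for the two sides of a rule and for the grammar being rewritten.

\begin{definition}[Decoding system \cite{KZ}]
A \emph{decoding system} $T$ has one rule for each triple $(\sigma,\alpha,\tau)$ of a node label, an encoding label and a node label. The rule is a string graph with empty boundary and two distinguished vertices, labelled $\sigma$ and $\tau$. The string graph $T(H)$ is obtained from $H$ by replacing each encoding edge with a fresh copy of its rule, glued along the distinguished vertices.
\end{definition}

A \emph{rewrite rule} is a pair $(L,R)$ of encoded string graphs with the same inputs and the same outputs. Their other vertices are \emph{interior}. A \emph{match} is an injective homomorphism $\mu:L\to H$ with no dangling edges: every edge of $H$ at the image of an interior vertex is the image of an edge of $L$. The double-pushout rewrite at $\mu$ deletes the images of the edges and interior vertices of $L$, and inserts those of $R$. The result is an encoded string graph with the same boundary as $H$. Decoding turns this step into a rewrite of $T(H)$ by the rule $(T(L),T(R))$ \cite[Sections 2.3.2 and 5.4.3]{Z}.

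\subsection{Grammars and patterns}

A \emph{grammar} is an edNCE grammar in which all edge labels are final. A production replaces a nonterminal vertex $z$ by a graph equipped with \emph{connection instructions}. The instruction $(\sigma,\beta,\gamma,x,\mathit{in})$ gives a $\gamma$-edge into $x$ to every $\sigma$-labelled vertex which had a $\beta$-edge into $z$. Instructions with direction $\mathit{out}$ are dual. This substitution, written $H[z/D]$, also composes the instructions at $z$ with those of $D$, and it is associative. Productions are named, so two of them may have the same body.

A grammar is \emph{confluent} if the order in which two nonterminals are replaced does not matter. It is \emph{boundary} if no two nonterminals are adjacent and no instruction has a nonterminal $\sigma$; this implies confluence. It is \emph{linear} if each production has at most one nonterminal vertex.

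An \emph{$X$-tree} is a complete tree of productions whose root has left-hand side $X$. It is a \emph{derivation tree} if $X$ is the initial label. Its \emph{yield} $G(s)$ in the grammar $G$ is a terminal graph with connection instructions. The vertices of $G(s)$ are the pairs $(u,x)$, where $u$ is a node of $s$ and $x$ is a terminal vertex of the production at $u$. A \emph{context} $C$ is a derivation tree with one subtree replaced by a hole. Its yield has one nonterminal vertex $z$. For a confluent grammar, associativity gives
\begin{equation}\label{eq:cut}
G(C[s])=G(C)[z/G(s)].
\end{equation}

\begin{definition}[Pattern]
A \emph{pattern} $B=(G,G')$ over $T$ consists of two confluent grammars with the same initial label, and a bijection between their productions which preserves left-hand sides and nonterminal vertices. Corresponding productions share some wire-vertices, which are designated as inputs or outputs. For each derivation tree $t$, both $G(t)$ and $G'(t)$ must be encoded string graphs whose inputs and outputs are exactly the copies of the designated vertices. The rule $(T(G(t)),T(G'(t)))$ is an \emph{instance} of $B$, and $L(B)$ is the set of all instances.
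\end{definition}

The \emph{B-ESG rewrite patterns} of \cite{Z} are patterns in this sense, and they are interchangeable with B-ESG rewrite rules \cite[Section 5.3]{Z}. Their grammars are boundary and in \emph{normal form}, which means the following:
\begin{itemize}
\item every production occurs in a derivation tree, and every instruction is used;
\item the label of a nonterminal vertex in a sentential form determines the set of triples $(\sigma,\beta,d)$ which describe its edges;
\item every such edge is used by every production for that label.
\end{itemize}
They also satisfy the local conditions which define a B-ESG grammar. We need only one fact about these, which is shown in the proof in \cite[Section 4.3]{Z}. They hold for a boundary grammar in normal form if no sentential form has a wire-vertex of in-degree or out-degree above one, or a non-encoding edge between node-vertices.

\begin{definition}[Admissibility \cite{Z}]
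A pattern is \emph{admissible} with respect to a set $\mathcal R$ of string graph rewrite rules if the left side of each instance can be rewritten to its right side using rules from $\mathcal R$. Rewriting is modulo isomorphism and subdivision of wires, and it keeps the boundary fixed.
\end{definition}

We have made explicit that the boundary is fixed. This is what makes an instance an equation between morphisms, and it is what the proof of the next theorem provides.

\begin{theorem}[{\cite[Section 5.4.3]{Z}}]\label{thm:old}
Let $B=(G_L,G_R)$ be a B-ESG rewrite pattern and let $G_H$ be a B-ESG grammar in normal form. Let $m:G_L\to G_H$ be a saturated matching which satisfies the partially adhesive conditions, and let $G_M$ be the double-pushout rewrite of $G_H$ at $m$. Then $(G_H,G_M)$ is a B-ESG rewrite pattern which is admissible with respect to $L(B)$.
\end{theorem}

A saturated matching is in particular a \emph{monomorphism of grammars}. It maps productions injectively to productions with the same left-hand side, and embeds each body with its instructions into the image body. Saturation further requires, among other things, that matched productions have no additional instructions, that matched nonterminals have no additional edges, and that every production with the same left-hand side as a matched one is matched.

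\subsection{The ZX-calculus}\label{sub:zx}

We use the Clifford+T fragment, with scalars. There is one wire label, and the node labels are $Z_k$ and $X_k$ for $k\in\mathbb Z/8$. They denote the two \emph{kinds} of spider, with phase $k\pi/4$. The Hadamard gate abbreviates its Euler decomposition into spiders, with the appropriate scalar. Thus every string graph over these labels is a ZX-diagram.

\begin{theorem}[\cite{JPV}]\label{thm:jpv}
Two Clifford+T diagrams are provably equal in the calculus of \cite{JPV} if and only if they denote the same matrix.
\end{theorem}

Let $\RZX$ be the set of string graph rewrite rules whose two sides are provably equal. A pattern is then admissible with respect to $\RZX$ exactly when all its instances are theorems of the calculus.

\section{Rewriting without saturation}\label{sec:rewrite}

In this section we describe a rewrite by logical formulas on derivation trees, and then convert the description back into grammars. We use standard facts about monadic second-order (MSO) logic on finite trees \cite{CE}. It is effectively equivalent to finite tree automata, its satisfiability problem is decidable, and MSO properties of an MSO-defined structure are MSO properties of the underlying tree.

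\subsection{Regular families}

\begin{definition}[Regular family]
Let $\mathcal T$ be a regular set of trees. A family of graphs $(H_t)_{t\in\mathcal T}$ is \emph{regular} if the vertices of $H_t$ are pairs $(u,a)$, with $u$ a node of $t$ and $a$ from a fixed finite set of names, and the vertices, labels and edges are defined by MSO formulas on $t$. We say that $(u,a)$ is \emph{located} at $u$. The family is \emph{vertical} if the two ends of each edge are located on a common branch.
\end{definition}

The \emph{inner type} of a vertex $v$ of a yield consists of its label and the set of tuples $(\sigma,\beta,\gamma,d)$ for which $(\sigma,\beta,\gamma,v,d)$ is an instruction of the yield. There are finitely many inner types.

\begin{lemma}\label{lem:regular}
The yields of a confluent grammar form a regular family, which is vertical if the grammar is boundary.
\end{lemma}
\begin{proof}
By the definition of substitution, the inner type of a vertex in the yield of a subtree is determined by the root production and its inner type in the immediate subtree which contains it. The edges between two vertices are determined by the production at the least common ancestor of their locations and their inner types just below it. A tree automaton can compute this information. In a boundary grammar nonterminals are never adjacent, so no edge joins two disjoint subtrees.
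\end{proof}

The converse is a version of the logical characterisation of confluent grammars \cite{EO,CE}. We give a proof because we need two grammars with the same derivation trees.

\begin{lemma}\label{lem:realise}
Let $(H_t)$ and $(H'_t)$ be regular families of encoded string graphs over $\mathcal T$, such that $H_t$ and $H'_t$ have the same inputs and outputs, with the same labels. One can compute a pattern whose derivation trees correspond bijectively to the trees of $\mathcal T$ by relabelling, and whose yields are $H_t$ and $H'_t$. If both families are vertical, it can be taken to be a B-ESG rewrite pattern.
\end{lemma}
\begin{proof}
Consider trees in which at most one pair $(u,a)$ is marked as a source and at most one as a target. Choose a complete deterministic bottom-up automaton on these trees, with state set $Q$, whose state at the root gives the following information. With no marks, it tells whether $t\in\mathcal T$. With one mark, it tells for each graph whether the pair is a vertex, its label, and whether it is an input or output. With two marks, it gives the edges from the source to the target in each graph.

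\emph{The derivation trees.} For a node $u$ of $t$, let $q_u$ be the state reached at $u$ without marks. Let $f_u:Q\to Q$ give the root state as a function of the state at $u$, when the rest of $t$ is unmarked. For a vertex $v$ located at or below $u$, its \emph{signature at $u$} is the pair of states reached at $u$ when $v$ is marked as a source and as a target. Let $S_u$ and $S'_u$ be the sets of signatures at $u$ of the vertices of $H_t$ and $H'_t$. Put $X_u=(q_u,f_u,S_u,S'_u)$. The \emph{profile} of $u$ consists of its symbol, $X_u$, the tuples $X_{u_1},\dots,X_{u_k}$ of its children, and a bit telling whether $u$ is the root.

Both grammars have one production for each profile which occurs in a tree of $\mathcal T$. These can be computed, since profiles are MSO-definable. The left-hand side is $X_u$, or the initial label if $u$ is the root. The nonterminal vertices $z_1,\dots,z_k$ are labelled $X_{u_1},\dots,X_{u_k}$. In any derivation tree the values $q_u$ are forced from the leaves, then the $f_u$ from the root, and then $S_u$ and $S'_u$ from the leaves. So the derivation trees are exactly the trees of $\mathcal T$ labelled with their profiles.

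\emph{The bodies.} We describe the first grammar; the second is built in the same way. The terminal vertices of a production are the vertices of $H_t$ located at $u$. The profile determines them, their labels and their designation as inputs or outputs. Call them and the $z_i$ the \emph{parts} of the production. Put $S(z_i)=S_{u_i}$, and $S(y)=\{*\}$ for a terminal part $y$.

The profile determines, for each part $y$, the map $h_y:S(y)\to S_u$ which gives signatures at $u$. For distinct parts $y$ and $z$, it also determines the set $\rho_{yz}$ of triples $(a,\gamma,b)\in S(y)\times\Gamma\times S(z)$ such that $H_t$ has $\gamma$-edges from the vertices of signature $a$ in $y$ to those of signature $b$ in $z$. Here $\Gamma$ is the set of edge labels of the family. If $y$ and $z$ are terminal, insert these edges. Otherwise insert one edge from $y$ to $z$ with the auxiliary label $\rho_{yz}$, unless this set is empty.

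For an auxiliary label $\rho$ and a part $y$, put
\[
\rho^y=\{(a,\gamma,b) : b\in S(y),\ (a,\gamma,h_y(b))\in\rho\}.
\]
If $y$ and the vertex label $\sigma$ are both terminal, add the instruction $(\sigma,\rho,\gamma,y,\mathit{in})$ for each $(*,\gamma,*)\in\rho^y$. Otherwise add $(\sigma,\rho,\rho^y,y,\mathit{in})$ if $\rho^y\ne\emptyset$. Define the $\mathit{out}$ instructions in the same way, using the first coordinate. Initial productions have no instructions.

Pulling back the first coordinate commutes with pulling back the last, so the grammar is confluent. By induction along a derivation of $t$, each auxiliary edge lists by signature the edges of $H_t$ between the vertices for which its ends stand, and it is absent if there are none. Hence the yield is $H_t$.

\emph{The vertical case.} Every signature in $S_{u_i}$ belongs to some vertex, so all $\rho_{z_iz_j}$ are empty. We may therefore delete the instructions with nonterminal $\sigma$, and both grammars become boundary. The set of triples $(\sigma,\rho,d)$ describing the edges at a nonterminal is now determined from the root downwards. Record this set, for both grammars, in the nonterminal label. Keep only the instructions which apply to it and the productions which occur.

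In any sentential form, distinct edges stand for disjoint nonempty sets of edges of the final graph. So every edge at a nonterminal is used, which gives the normal form. For the same reason wire-vertices have in-degree and out-degree at most one, and edges between node-vertices are encoding edges. The local B-ESG conditions follow.
\end{proof}

\subsection{Admissibility of the rewrites}

Fix a pattern $B=(G_L,G_R)$ and a confluent grammar $G_H$ whose yields are encoded string graphs. For a forest $F$ of derivation trees of $B$, write $G_L(F)$ and $G_R(F)$ for the disjoint unions of the yields.

\begin{definition}[Regular matching]
A \emph{regular matching} of $B$ into $G_H$ assigns to each derivation tree $t$ of $G_H$ a forest $F_t$ of derivation trees of $B$ and a match $\mu_t:G_L(F_t)\to G_H(t)$. The nodes of $F_t$ are pairs of a node of $t$ and a name from a fixed finite set, and $F_t$ and $\mu_t$ are defined by MSO formulas on $t$. We write $M_t$ for the result of rewriting $G_H(t)$ at $\mu_t$ by the rule $(G_L(F_t),G_R(F_t))$.
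\end{definition}

\begin{example}
Suppose that $G_H$ generates a line of nodes, one per production, and that $B$ merges two consecutive nodes. There is no monomorphism from $G_L$ to $G_H$. However, the pairs of nodes in positions $3j+1$ and $3j+2$ form a regular matching.
\end{example}

\begin{theorem}\label{thm:rewrite}
It is decidable whether given MSO formulas define a regular matching. From a regular matching one can compute a pattern whose instances are exactly the pairs $(T(G_H(t)),T(M_t))$. This pattern is admissible with respect to $L(B)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:regular}, the graphs $G_H(t)$, $G_L(F_t)$ and $G_R(F_t)$ are MSO-definable in $t$. Being a forest of derivation trees, being an injective homomorphism and having no dangling edges are MSO properties. So the first claim reduces to the validity of an MSO sentence on trees.

The vertices of $M_t$ are the undeleted vertices of $G_H(t)$ and the interior vertices of $G_R(F_t)$. Its edges are the undeleted edges of $G_H(t)$ and the edges of $G_R(F_t)$, with boundary vertices replaced by their images under $\mu_t$. Hence $(M_t)$ is a regular family with the same boundary as $(G_H(t))$, and Lemma~\ref{lem:realise} gives the pattern.

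The trees of $F_t$ have disjoint images. Rewriting at one of them deletes only parts of its own image, and adds edges only at its own boundary and at new vertices. The restrictions of $\mu_t$ to the other trees therefore remain matches. So $M_t$ is reached from $G_H(t)$ by one rewrite for each tree of $F_t$. After decoding, each of these uses a rule of $L(B)$.
\end{proof}

Now let $m:G_L\to G_H$ be any monomorphism of grammars. Call a node of $t$ \emph{complete} if it is labelled $m(p)$ for some production $p$, and its children at the images of the nonterminals of $p$ are complete. Suppose that $u$ is complete and that the left-hand side of its production is the initial label of $G_L$. Following those children from $u$ traces out a derivation tree $s_u$ of $G_L$, which we call an \emph{occurrence} of the rule. Substitution preserves embeddings, so $m$ induces an injective homomorphism $G_L(s_u)\to G_H(t)$. The occurrence is \emph{applicable} if this homomorphism is a match.

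\begin{corollary}\label{cor:mono}
For every monomorphism $m:G_L\to G_H$, one can compute a pattern which rewrites all maximal applicable occurrences in each instance of $G_H$. It is admissible with respect to $L(B)$. If the three grammars are boundary, it is a B-ESG rewrite pattern. Under the hypotheses of Theorem~\ref{thm:old}, it has the same instances as $(G_H,G_M)$.
\end{corollary}
\begin{proof}
Suppose that $s_u$ and $s_{u'}$ share a node. Then one root, say $u'$, lies on the path from the other root to that node, and so $s_{u'}$ is contained in $s_u$. The maximal applicable occurrences therefore have disjoint sets of nodes, and hence disjoint images. They are MSO-definable, so they form a regular matching and Theorem~\ref{thm:rewrite} applies.

This matching preserves the locations of vertices. If the grammars are boundary, both families are therefore vertical, and Lemma~\ref{lem:realise} gives a B-ESG rewrite pattern. For saturated $m$, the proof in \cite[Section 5.2.2]{Z} shows that every maximal matched subtree is an applicable occurrence, and that $G_M(t)$ results from rewriting exactly these.
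\end{proof}

\begin{example}
Suppose that $G_L$ generates cliques one node at a time, and that $G_H$ has one further production, which adds a node of another kind to the clique. The inclusion is not saturated. Changing the matched productions would also change the instances which contain the foreign node. Corollary~\ref{cor:mono} rewrites exactly the instances which do not contain it.
\end{example}

\subsection{Related work}

Grammar rewriting with admissibility guarantees was introduced in \cite{KZ} and developed in \cite{Z,Z18} for boundary grammars. The confluent case is left open in \cite[Section 2.5.2]{Z}. The passage between grammars and MSO definitions is due to Engelfriet and van Oostrom \cite{EO} and to Courcelle and Engelfriet \cite{CE}. Our rewrite is computed through automata instead of a pushout, so the resulting grammars can be much larger than the host.

\section{Deciding admissibility}\label{sec:decide}

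Theorem~\ref{thm:rewrite} is still a sufficient condition. We now turn to arbitrary patterns, in theories which are complete for a model. We show that a context affects the value of a diagram through a bounded number of parameters. Hilbert's basis theorem then gives a finite set of instances to test.

\subsection{Spider models}

\begin{definition}[Spider model]
A \emph{spider model} over a number field $K$ consists of a finite set $D$ of \emph{colours}, a weight function $w_\sigma:D\to K$ for each terminal vertex label, and a matrix $A_{\sigma,\gamma,\tau}:D\times D\to K$ for each triple of a vertex label, an edge label and a vertex label. A colouring $c$ of a graph $H$ with vertex labelling $\lambda$ has weight
\[
\wt(c)=\prod_{v}w_{\lambda(v)}(c(v))\prod_{(u,\gamma,v)}A_{\lambda(u),\gamma,\lambda(v)}(c(u),c(v)),
\]
where the products range over the vertices and edges. For a colouring $b$ of the boundary, the \emph{value} $Z(H,b)$ is the sum of $\wt(c)$ over all $c$ which extend $b$.
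\end{definition}

The matrices of encoding edges are determined by $T$. Give the distinguished vertices of the rule for $(\sigma,\alpha,\tau)$ the colours $i$ and $j$, omit their own weights, and sum over the colours of its other vertices. The result is $A_{\sigma,\alpha,\tau}(i,j)$, which we call the \emph{matrix of the rule}. By distributivity, $Z(H,b)=Z(T(H),b)$. A pattern $(G,G')$ is \emph{valid at $t$} if $Z(G(t),b)=Z(G'(t),b)$ for all $b$. It is \emph{valid} if this holds for every derivation tree $t$.

\begin{example}[The ZX model]\label{ex:zx}
Let $\omega=e^{i\pi/4}$, $K=\mathbb Q(\omega)$ and $D=\{0,1\}$. Wire-vertices have weight $1$, and a vertex labelled $Z_k$ or $X_k$ of colour $c$ has weight $\omega^{kc}$. Consider an edge at a wire-vertex, with ends coloured $c$ and $d$. It has weight $(-1)^{cd}/\sqrt2$ if the other end is an $X$-node. Otherwise it has weight $[c=d]$, where $[P]$ is $1$ if $P$ holds and $0$ if not. The numbers $Z(H,b)$ are the entries of the matrix denoted by $H$. By Theorem~\ref{thm:jpv}, a pattern is admissible with respect to $\RZX$ if and only if it is valid in this model.
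\end{example}

\begin{definition}[Balance]
A matrix is \emph{balanced} if the quotient of any two nonzero entries in the same row, or in the same column, is a root of unity. A decoding system is balanced if the matrices of all its rules are. An \emph{unbalanced biclique of order $r$} consists of $r$ vertices labelled $\sigma$, $r$ further vertices labelled $\tau$, and $\gamma$-edges from each of the former to each of the latter, where $A_{\sigma,\gamma,\tau}$ is not balanced.
\end{definition}

A number field has a finite and computable number $M$ of roots of unity, so balance is decidable. For $\mathbb Q(\omega)$ we have $M=8$.

\begin{proposition}\label{prop:stab}
In the ZX model, the matrix of a decoding rule is balanced if all its undistinguished node-vertices have phases in $\frac\pi2\mathbb Z$.
\end{proposition}
\begin{proof}
Set the phase of each distinguished vertex to zero and give it an open wire, with a Hadamard gate on the wire if the vertex is an $X$-node. This is a stabilizer diagram whose amplitudes are the entries of the matrix. It denotes a scalar multiple of a stabilizer state \cite{Backens}, and the nonzero amplitudes of a stabilizer state differ by fourth roots of unity \cite{DD}.
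\end{proof}

\begin{example}\label{ex:unbalanced}
Suppose that a rule joins two $Z$-nodes through one node labelled $X_1$. Its matrix is
\[
\frac12\begin{pmatrix}1+\omega&1-\omega\\1-\omega&1+\omega\end{pmatrix}.
\]
It is not balanced, because $|1-\omega|/|1+\omega|=\sqrt2-1$.
\end{example}

\subsection{Contexts have boundedly many parameters}

Fix a spider model, a pattern, and a number $r\ge1$ such that no yield of a derivation tree contains an unbalanced biclique of order $r$. Replace each production by one copy for each colouring of its designated vertices. Trees and contexts then carry their boundary colours, and we write $Z(G(t))$ for the value. All colourings below are required to agree with these colours.

Let $G$ be either grammar of the pattern. Take a variable $\xi_{\theta,i}$ for each inner type $\theta$ and colour $i$, and let $n_0$ be the number of these variables. For an $X$-tree $s$, define the computable polynomial
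\[
P_s(\xi)=\sum_{c}\wt(c)\prod_{v}\xi_{\theta(v),c(v)}.
\]
Here $c$ ranges over the colourings of $G(s)$, $v$ ranges over its vertices, and $\theta(v)$ is the inner type of $v$.

\begin{lemma}\label{lem:context}
One can compute a number $N$ with the following property. For every context $C$, with hole labelled $X$, there are $\varphi_1,\dots,\varphi_N\in K$ and $x_1,\dots,x_N\in K^{n_0}$ such that
\[
Z(G(C[s]))=\sum_{l=1}^N\varphi_l\,P_s(x_l)\qquad\text{for all $X$-trees } s.
\]
\end{lemma}
\begin{proof}
The \emph{outer type} of a terminal vertex of $G(C)$ consists of its label and the labels and directions of its edges to the nonterminal $z$. Let $V_\eta$ be the set of vertices of outer type $\eta$. By \eqref{eq:cut}, the edges between a vertex of outer type $\eta$ and a vertex of inner type $\theta$ depend only on $\eta$ and $\theta$. Let $E(\eta,\theta)$ be the set of their labels with directions. For $e\in E(\eta,\theta)$, let $A_e(i,j)$ be the weight of such an edge when its inner end has colour $i$ and its outer end has colour $j$.

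For a colouring $y$ of the terminal vertices of $G(C)$, define a point $x(y)\in K^{n_0}$ by
\begin{equation}\label{eq:point}
x(y)_{\theta,i}=\prod_\eta\ \prod_{e\in E(\eta,\theta)}\Bigl(\prod_{v\in V_\eta}A_e(i,y(v))\Bigr).
\end{equation}
This is the total weight of the edges from the context to one vertex of inner type $\theta$ and colour $i$. Let $\wt(y)$ be the weight of $y$ on the terminal part of $G(C)$. Then
\begin{equation}\label{eq:sum}
Z(G(C[s]))=\sum_y\wt(y)\,P_s(x(y)).
\end{equation}
It remains to bound the number of points which are needed.

Call $\theta$ \emph{scarce} if there are $\eta$ and $e\in E(\eta,\theta)$ such that $|V_\eta|\ge r$ and $A_e$ is not balanced. This depends on $C$ but not on $s$. If $\theta$ is scarce, then fewer than $r$ vertices of $G(s)$ have inner type $\theta$, since otherwise $G(C[s])$ would contain an unbalanced biclique of order $r$. So every $P_s$ has degree less than $r$ in each variable $\xi_{\theta,i}$ with $\theta$ scarce. Apply Lagrange interpolation in these variables. It writes $P_s(x(y))$ as a linear combination of values of $P_s$ at the points obtained from $x(y)$ by replacing the scarce coordinates with elements of $\{0,\dots,r-1\}$. The coefficients do not depend on $s$.

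Now suppose that $\theta$ is not scarce, and consider one bracket in \eqref{eq:point} as $y$ varies. If $|V_\eta|<r$, it takes at most $|D|^r$ values. Otherwise $A_e$ is balanced, so there is an $a\in K$ such that every nonzero entry of its row $i$ is $a$ times a root of unity. The bracket is then either zero or $a^{|V_\eta|}$ times a root of unity, so it takes at most $M+1$ values.

There are at most $n_1$ brackets, where $n_1$ is the number of outer types times twice the number of edge labels. After interpolation, \eqref{eq:sum} therefore involves at most
\[
N=\bigl(r+(|D|^r+M+1)^{n_1}\bigr)^{n_0}
\]
distinct points. Collect the terms with the same point, and pad the sum with zero terms.
\end{proof}

The points $x_l$ depend on $C$ and may range over an infinite set, because of the powers $a^{|V_\eta|}$. For instance, a clique of $n$ nodes joined by Hadamard edges contributes the factor $\sqrt2^{\,-\binom n2}$. This is why we use polynomial ideals instead of linear algebra.

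\subsection{Finite test sets}

\begin{theorem}\label{thm:test}
Suppose that we are given a spider model, a pattern, and a number $r$ such that no yield of a derivation tree contains an unbalanced biclique of order $r$. One can compute a number $n$ such that the pattern is valid if and only if it is valid at all derivation trees with at most $n$ nodes. In particular, validity is decidable.
\end{theorem}
\begin{proof}
Let $P_s$ and $P'_s$ be the polynomials of the two grammars $G$ and $G'$, and let $N$ satisfy Lemma~\ref{lem:context} for both. Regard the $\varphi_l,\varphi'_l$ and the coordinates of the $x_l,x'_l$ as indeterminates, and put
\[
F_s=\sum_{l=1}^N\varphi_l\,P_s(x_l)-\sum_{l=1}^N\varphi'_l\,P'_s(x'_l).
\]
All the $F_s$ lie in one polynomial ring over $K$ in finitely many variables. By Lemma~\ref{lem:context}, every context $C$ has a point $\pi_C$ such that, for all $s$ which fit its hole,
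\begin{equation}\label{eq:eval}
F_s(\pi_C)=Z(G(C[s]))-Z(G'(C[s])).
\end{equation}

Let $I_{X,n}$ be the ideal generated by the $F_s$ for the $X$-trees $s$ with at most $n$ nodes. Let $k\ge1$ bound the number of nonterminals in a production. Search for an $n\ge1$ such that
\[
I_{X,n}=I_{X,kn+1}\qquad\text{for every nonterminal label } X.
\]
Each test is effective by Gr\"obner bases. The search terminates, because there are finitely many labels and each chain $I_{X,1}\subseteq I_{X,2}\subseteq\cdots$ stabilises.

Suppose that $t$ is a derivation tree of least size with $Z(G(t))\ne Z(G'(t))$, and that it has more than $n$ nodes. Choose a minimal subtree $s$ with more than $n$ nodes, and write $t=C[s]$. Then $s$ is an $X$-tree, for some $X$, with at most $kn+1$ nodes. If $s'$ is an $X$-tree with at most $n$ nodes, then $C[s']$ is smaller than $t$, so $F_{s'}(\pi_C)=0$ by \eqref{eq:eval}. Thus every polynomial in $I_{X,n}$ vanishes at $\pi_C$. But $F_s\in I_{X,kn+1}=I_{X,n}$, so \eqref{eq:eval} gives $Z(G(t))=Z(G'(t))$, a contradiction.
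\end{proof}

\begin{corollary}\label{cor:balanced}
In any spider model, validity is decidable for all patterns over a balanced decoding system. It is also decidable for all patterns which generate no encoding edges.
\end{corollary}
\begin{proof}
Each vertex of a biclique of order two has in-degree or out-degree at least two, so it is not a wire-vertex. Such a biclique therefore consists of encoding edges, and Theorem~\ref{thm:test} applies with $r=2$.
\end{proof}

\subsection{Related work}

The closest result is that of Miller-Bakewell \cite{MB}. He shows that an equation with !-boxes follows from finitely many instances if its !-boxes are \emph{separated}, that is, no edge joins two non-nested boxes. His theorem gives an explicit bound and also covers phase variables and the ZW-calculus. Theorem~\ref{thm:test} does not do this, but it allows arbitrary context-free recursion, cliques and bicliques. Weighted automata have been used to decide equivalence for parameterised quantum circuits by Abdulla et al.\ \cite{ACH} and by Chuklanov \cite{Chu}.

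The use of Hilbert's basis theorem to obtain test sets goes back to the proof of Ehrenfeucht's conjecture \cite{AL}. The stopping criterion follows Culik and Karhum\"aki \cite{CK}. A related method decides equivalence of tree-to-string transducers \cite{SMK}. The step specific to our setting is Lemma~\ref{lem:context}.

\section{A dichotomy for the ZX-calculus}\label{sec:dich}

In this section we show that balance is also necessary. One unbalanced rule lets a diagram test whether two numbers are different. Bicliques let it perform enough of these tests to check the run of a counter machine.

\subsection{Comparing numbers}

We work in the ZX model. A \emph{wire} between two nodes now means one wire-vertex with an incoming and an outgoing edge. Suppose that the nodes have colours $c$ and $c'$. After summing over its own colour, the wire contributes $[c=c']$ if the nodes are of the same kind, and $(-1)^{cc'}/\sqrt2$ otherwise. This gives three gadgets, for nodes $v$ and $v'$ of the same kind with colours $c$ and $c'$.
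\begin{description}
\item[Pin.] Join $v$ to a new node of the other kind with phase $j\pi$. The contribution is $\sum_e(-1)^{(j+c)e}/\sqrt2=\sqrt2\,[c=j]$.
\item[Sign.] Join $v$ to a new node of the same kind with phase $\pi$. The contribution is $(-1)^c$.
\item[Negation.] Join both $v$ and $v'$ to a new node of the other kind with phase $\pi$. The contribution is $\sum_e(-1)^{(1+c+c')e}/2=[c\ne c']$.
\end{description}

Let $T$ be unbalanced. Suppose first that the matrix $A=A_{\sigma,\alpha,\tau}$ of some rule fails the condition in column $j$. Then
\[
A(0,j)=a,\qquad A(1,j)=aq,
\]
where $a$ and $q$ are nonzero and $q$ is not a root of unity. If the failure is in a row instead, exchange $\sigma$ with $\tau$ and reverse all encoding edges in what follows.

A \emph{token} is a $\tau$-node pinned to the colour $j$. A \emph{probe} is a pair of $\sigma$-nodes $v,v'$ with a negation gadget between them, a sign gadget on $v$, and $\alpha$-edges from $v$ and from $v'$ to some tokens. The probe \emph{compares} the number of tokens adjacent to $v$ with the number adjacent to $v'$.

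\begin{lemma}\label{lem:probe}
A graph consisting of tokens and probes has nonzero value if and only if every probe compares two different numbers.
\end{lemma}
\begin{proof}
Each token has its colour forced and contributes $\sqrt2\,w_\tau(j)\ne0$. The sum over the remaining colours factors over the probes. Suppose that a probe compares $x$ with $y$. Only the colourings $(0,1)$ and $(1,0)$ of $(v,v')$ survive, so it contributes
\[
w_\sigma(0)\,w_\sigma(1)\bigl(a^x(aq)^y-(aq)^xa^y\bigr)=w_\sigma(0)\,w_\sigma(1)\,a^{x+y}(q^y-q^x).
\]
Since $q$ is not a root of unity, this vanishes exactly when $x=y$.
\end{proof}

Equality can be expressed by many inequalities. For finite sets $U$ and $V$ of positions in a word, we have $|U|=|V|$ if and only if
\begin{equation}\label{eq:equal}
\begin{aligned}
|\{p'\in U: p'<p\}|&\ne|V|&&\text{for all } p\in U,\text{ and}\\
|\{p'\in V: p'<p\}|&\ne|U|&&\text{for all } p\in V.
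\end{aligned}
\end{equation}
Indeed, the first line says that $|V|\ge|U|$, and the second says that $|U|\ge|V|$.

\subsection{Simulating counter machines}

\begin{proposition}\label{prop:hard}
Let $T$ be unbalanced. From a two-counter machine one can compute a B-ESG rewrite pattern over $T$ which is valid if and only if the machine does not halt from zero counters. Its grammars are linear and its instances have empty boundary.
\end{proposition}
\begin{proof}
Each transition $\delta$ has a source state, a target state, a test of each counter for being zero or nonzero, and an update of each counter by $0$, $+1$ or $-1$. We may assume that the initial state is not halting. A \emph{block} for $\delta$ is a word $\delta u_1u_2$. For $e=1,2$, the word $u_e$ lies in $a_e^*$, $a_e^*i_e$ or $a_e^*d_e$, according as the update of counter $e$ is $0$, $+1$ or $-1$. The value of counter $e$ \emph{before} the block is the number of letters $a_e$ and $d_e$. Its value \emph{after} the block is the number of letters $a_e$ and $i_e$.

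Let $\mathcal T$ be the set of nonempty sequences of blocks with the following properties:
\begin{itemize}
\item the first block starts in the initial state, with both values before it zero;
\item consecutive transitions agree on the intermediate state, and the last one ends in the halting state;
\item the values before each block pass the tests of its transition.
\end{itemize}
This is a regular language, which we regard as a set of unary trees.

For two consecutive blocks and a counter $e$, let $U$ be the set of positions of $a_e$ and $i_e$ in the first block. Let $V$ be the set of positions of $a_e$ and $d_e$ in the second. Call $(U,V)$ a \emph{link}. The machine halts if and only if some word of $\mathcal T$ has $|U|=|V|$ for all its links.

For $t\in\mathcal T$, build $H_t$ as follows. Locate a token at every position. For each link $(U,V)$ and each $p\in U$, locate a probe at $p$. Join its node $v$ to the tokens at the positions of $U$ before $p$, and its node $v'$ to all tokens at the positions of $V$. Do the same for each $p\in V$, with $U$ and $V$ exchanged. By Lemma~\ref{lem:probe} and \eqref{eq:equal}, the value of $H_t$ is nonzero exactly when $|U|=|V|$ for all links of $t$.

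Let $H'_t$ be a single vertex labelled $Z_4$, located at the first position. Its value is $1+\omega^4=0$. So $H_t$ and $H'_t$ have the same value for all $t$ if and only if the machine does not halt.

Each position belongs to at most two links, so a bounded number of vertices is located there. Blocks and links are MSO-definable, and so both families are regular. They are vertical because the trees are unary. Lemma~\ref{lem:realise} turns them into a B-ESG rewrite pattern, whose grammars are linear for the same reason.
\end{proof}

We can now combine the two halves.

\begin{theorem}\label{thm:main}
Let $T$ be a decoding system for the Clifford+T ZX-calculus.
\begin{enumerate}
\item If $T$ is balanced, then admissibility with respect to $\RZX$ is decidable for all patterns over $T$. From a pattern one can compute finitely many instances whose provability implies that of all its instances.
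\item If $T$ is not balanced, then admissibility with respect to $\RZX$ is $\Pi^0_1$-complete. This holds even for linear B-ESG rewrite patterns with empty boundary.
\end{enumerate}
In particular, the B-ESG rewrite patterns over $T$ have a sound and complete recursively enumerable proof system for admissibility if and only if $T$ is balanced.
\end{theorem}
\begin{proof}
By Example~\ref{ex:zx}, admissibility is the same as validity. The first part is Theorem~\ref{thm:test} with $r=2$, as in Corollary~\ref{cor:balanced}. Validity at a single tree is decidable, so admissibility is in $\Pi^0_1$. The halting problem for two-counter machines is $\Sigma^0_1$-complete \cite{Minsky}, so Proposition~\ref{prop:hard} gives the second part. Finally, a decidable set is recursively enumerable and a $\Pi^0_1$-complete set is not.
\end{proof}

By Proposition~\ref{prop:stab}, the first part covers every pattern in the stabilizer fragment. It also covers every Clifford+T pattern whose encoding edges stand for plain wires or Hadamard edges, as in the generalised bialgebra and local complementation rules. The second part applies as soon as $T$ contains the rule of Example~\ref{ex:unbalanced}.

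\begin{remark}
It is essential that scalars are retained. It is undecidable whether some product of given integer matrices has a zero in a prescribed entry \cite{Manna}. After padding to a power of two, every integer matrix is denoted by a Clifford+T diagram \cite{JPV}. These entries are therefore the values of a regular family of string graphs over words, with empty boundary. Pair this family with the empty diagram. The two sides always agree up to a nonzero scalar exactly when no such entry is zero. So validity up to nonzero scalars is undecidable for every $T$.
\end{remark}

\subsection{Related work}

Undecidability is known for two-dimensional families of tensor networks \cite{Scarpa}. The families above are generated by linear grammars, and they would be decidable without their encoding edges. Roots of unity also appear in the dichotomy of Cai, Chen and Lu for partition functions \cite{CCL}. That theorem concerns the cost of evaluating a single graph, and its criterion is different from balance. Checking a machine run block by block is a classical form of reduction.

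\section{Conclusion and future work}\label{sec:concl}

We have shown that grammars can be rewritten admissibly without saturation, in any theory. For the Clifford+T ZX-calculus we have replaced this sufficient condition by a decision procedure whenever the decoding system is balanced. For every other decoding system we have shown that no complete effective method exists.

\subsection*{Future work: Complexity}

Our decision procedure terminates by Hilbert's basis theorem, and we have given no bound on its running time. An implementation would need an explicit bound on the test set, at least for stabilizer decoding systems.

\subsection*{Future work: Other theories}

Theorem~\ref{thm:test} decides admissibility, under its hypothesis on bicliques, in any theory which is complete for a spider model. It says nothing about other theories. Even with no rules at all, admissibility asks whether two regular families of diagrams are isomorphic instance by instance. This is a form of the equivalence problem for MSO graph transductions studied in \cite{BS}, and we do not settle it.

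\end{document}
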